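\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Shortest cycles and shortest simple cycles of Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length of a cycle of a Blaschke product on the unit circle is the logarithm of its multiplier. McMullen showed that in degree $d$ some simple cycle has length $O(d)$, whereas on a hyperbolic surface of genus $g$ some simple geodesic has length $O(\log g)$. We prove that the logarithmic bound fails for Blaschke products. In the worst case the shortest cycle has length $\exp(\Theta(\sqrt{\log d}))$, and the shortest simple cycle has length between $d^{1/3}/10$ and $3\sqrt d$.
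\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $d\ge2$ be an integer and let $\B_d$ be the set of Blaschke products
$$f(z)=e^{2\pi i\alpha}z\prod_{i=1}^{d-1}\frac{z-a_i}{1-\bar a_iz}\qquad(\alpha\in\R,\ |a_i|<1).$$
Each of them is an expanding map of the unit circle which preserves Lebesgue measure. By a \emph{cycle} we mean a periodic orbit $C$ on the circle. Its \emph{length} is
$$L(C,f)=\sum_{z\in C}\log|f'(z)|,$$
and it is \emph{simple} if $f|_C$ preserves the cyclic order. Put
$$S(d)=\sup_{f\in\B_d}\ \min_{C}L(C,f),\qquad S^*(d)=\sup_{f\in\B_d}\ \min_{C\ \rm simple}L(C,f).$$

McMullen \cite{M} showed that simple cycles behave in many ways like simple closed geodesics. On a closed hyperbolic surface of genus $g$ the shortest closed geodesic is simple and has length $O(\log g)$. The counterpart obtained in \cite{M} is $S^*(d)=O(d)$, and the map $z^d$ gives $S(d)\ge\log d$. This leaves the problem of finding the growth of these quantities, and first of all of deciding whether it is logarithmic, as for surfaces. It is not.

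\medskip
\noindent{\bf Main Theorem.} {\em There are constants $c,C>0$ such that the following hold for all $d\ge2$.

{\rm (1)} $\ c\,2^{\sqrt{(\log_2d)/2}}\le S(d)\le \exp\big(C\sqrt{\log d}\big)$.

{\rm (2)} $\ \frac1{10}d^{1/3}\le S^*(d)\le3\sqrt d$.

{\rm (3)} Some $f\in\B_d$ has a cycle of length less than $3$, although all its simple cycles have length at least $\frac1{10}d^{1/3}$.}
\medskip

Thus $\log S(d)$ has the exact order $\sqrt{\log d}$, while $S^*(d)$ grows like a power of $d$. We do not determine that power. By (3), a shortest cycle need not be simple.

Simple cycles are the rotation cycles of Goldberg \cite{G} and of Bullett and Sentenac \cite{BS}. For $d=2$ they carry the periodic Sturmian measures of ergodic optimization \cite{Bo}. Their lengths are tied to the quotient torus of the fixed point $0$ by arguments of Pommerenke--Levin--Yoccoz type; see Petersen \cite{P}, McMullen \cite{M} and, for degree two, Ivrii \cite{I}. The upper bound in (2) is McMullen's argument on this torus, with a length--area estimate replacing his choice of an annulus. As far as we know, $\log d$ and $O(d)$ were the best bounds available until now.

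The other bounds come from maps close to a rotation. A zero of $f$ near the circle gives a kick to the orbits that pass close to it, and a short cycle can be closed up by a single kick. To prevent this, one must screen the zero by many lighter zeros, which need screens in their turn. To reach length $L$, each generation squares the scale and multiplies the number of zeros by a power of $L$. About $\log L$ generations are needed, so $\log d$ is of order $(\log L)^2$. The upper bound in (1) says that this branching cannot be avoided.

Section 2 fixes the setting, and Section 3 reduces the lower bounds to a problem on the line, which is solved in Section 4. The upper bounds are proved in Section 5, apart from two propositions which are postponed to Section 6 and to Appendix A. The letters $c,C$ denote positive absolute constants.

\section{General setting}

\subsection{Atoms}
Suppose that $f'(0)\ne0$, and write $a_i=\frac{1-\pi^2m_i}{1+\pi^2m_i}e^{2\pi ix_i}$. In the coordinate $z=e^{2\pi ix}$ the map $f$ becomes
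$$F(x)=x+\theta-\sum_i\varphi_i(x)\bmod 1,\qquad \varphi_i(x)=\frac1\pi\arctan\big(\pi^2m_i\cot\pi(x-x_i)\big).$$
We say that $F$ has an \emph{atom} at $x_i$, of \emph{mass} $m_i$ and \emph{radius} $r_i=\sqrt{m_i}$. Any $\theta$ and any $d-1$ atoms of mass less than $\pi^{-2}$ define an element of $\B_d$. With $u=\dist(x,x_i)$, we have
$$F'=1+\sum_ip_i,\qquad p_i(x)=\frac{\pi^2m_i}{\sin^2\pi u+\pi^4m_i^2\cos^2\pi u}.$$
The kick $\varphi_i$ is positive to the right of $x_i$ and negative to its left. The following inequalities are elementary:
\begin{gather}
|\varphi_i|\le \frac{m_i}{u},\qquad \frac{m_i}{u^2+\pi^2m_i^2}\le p_i\le\frac{3m_i}{u^2},\qquad|\varphi_i|\le2\sqrt{m_ip_i},\label{el1}\\
p_i\le\frac{2|\varphi_i|}{u}\ \text{ if }u\le\tfrac14,\qquad p_i(x')\le4p_i(x)\ \text{ if }|x'-x|\le\tfrac u2.\label{el2}
\end{gather}

\subsection{Two classical facts}
Let $g$ be a nonconstant finite Blaschke product and let $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$. For $|z|<1$ and $|\eta|=|\zeta|=|\zeta'|=1$,
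\begin{gather}
\sum_{g(\xi)=\eta}\frac{P_z(\xi)}{|g'(\xi)|}=P_{g(z)}(\eta),\label{clark}\\
|g(\zeta)-g(\zeta')|\le\sqrt{|g'(\zeta)||g'(\zeta')|}\;|\zeta-\zeta'|.\label{two}
\end{gather}
The first is Clark's formula \cite{CMR}. The second is the Cauchy--Schwarz inequality for the positive kernel $(1-g(z)\overline{g(w)})/(1-z\bar w)$. Taking $g=f/z$, $z=0$ and $\eta=1$ in \eqref{clark}, we find a fixed point $\zeta$ of $f$ on the circle with
\begin{equation}\label{fix}
|f'(\zeta)|\le \frac{2d}{1-|f'(0)|}.
\end{equation}

\section{Short cycles and a problem on the line}

A \emph{layer} is a real map $g(u)=u-\sum_i m_i/(u-b_i)$ with $m_i>0$. Its atoms are the $b_i$. A \emph{chain} is a composition $H=g_{q-1}\circ\dots\circ g_0$ of layers, and its mass is the sum of all their masses. We only consider points $u$ whose successive images avoid the atoms. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
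|H(u)-u|^2\le{\rm mass}(H)\,(H'(u)-1).
\end{equation}
For $G=H+t$ with $t>0$, let $\mathsf a(G)$, $\mathsf b(G)$ and $\mathsf c(G)$ be the infima of $\log G'(u)$ over the sets
$$\{G(u)=u\},\qquad\{G(u)\le u\},\qquad\{u\le0\le G(u)\}$$
respectively.

\begin{prop}\label{real}
Suppose that $H$ has $q\ge2$ layers and $\nu$ atoms. Let $N\ge1$ and $d>N\nu$.

{\rm (1)} If $L<\min(\mathsf a(G),N\mathsf c(G))$, then some $f\in\B_d$ has no simple cycle of length at most $L$.

{\rm (2)} If $L<\min(\mathsf b(G),N\mathsf c(G))$, then some $f\in\B_d$ has no cycle of length at most $L$.
\end{prop}

\begin{proof}
Let $\delta>0$ be small, $\theta=(1+\delta t)/q$ and $\xi_j=j/(Nq)$ for $0\le j<N$. For each $j$ and each atom $b$ of $g_k$, of mass $m$, give $F$ an atom of mass $\delta^2m$ at $\xi_j+k/q+\delta(b+kt/q)$. Put the remaining $d-1-N\nu$ atoms at $1/(2Nq)$, with mass $\delta^4$.

Suppose that for a sequence $\delta\to0$ there is a cycle of period $s$ and length at most $L$. By \eqref{el1}, its kicks are $O(\delta)$, and those of the remaining atoms are $O(\delta^2)$. So we can write its points as $y_n+n/q \bmod 1$ $(n\in\Z)$, with real $y_n$ and $|y_{n+1}-y_n|\le R\delta$. Here $R$ does not depend on $\delta$. Enlarging $R$, we also have $y_{n+1}>y_n$ whenever $y_n$ is at distance at least $R\delta$ from $\Xi=\frac1{Nq}\Z$. The number $z=y_{n+s}-y_n$ is independent of $n$ and lies in $\frac1q\Z$.

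Consider a block of $q$ steps which starts at a multiple $n$ of $q$, with $(y_n-\xi_j)/\delta\to u$. Since $F'\le e^L$ along the cycle, the images of $u$ avoid the atoms of $H$. Hence $(y_{n+q}-\xi_j)/\delta\to G(u)$, and in the limit the $q$ points of the block contribute at least $\log G'(u)$ to the length. Passing to a subsequence, we are in one of two cases.

\emph{Some $y_n$ is at distance at least $2R\delta$ from $\Xi$.} The sequence moves up from $y_n$ and can never cross this level downwards, so $z>0$. Thus for every $j$ there is a block with $y_n\le\xi_j<y_{n+q}$. These $N$ blocks consist of distinct points of the cycle. Therefore $L\ge N\mathsf c(G)$.

\emph{All $y_n$ are within $2R\delta$ of $\Xi$.} They are then close to a single point of $\Xi$, which is some $\xi_j$ after a shift of the index and of the lift. So $z=0$ and $q$ divides $s$. Some block has $y_{n+q}\le y_n$, whence $L\ge\mathsf b(G)$. If the cycle is simple, $F$ shifts its points by $p$ places with $\gcd(p,s)=1$. The positive arcs from each point to its image have total length $p=s/q+z=s/q$. So $s=q$ and $y_q=y_0$, whence $L\ge\mathsf a(G)$.

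Under either hypothesis we reach a contradiction.
\end{proof}

\section{Screens and the lower bounds}

\subsection{Screens}
Let $U_n$ be the Chebyshev polynomial of the second kind, and put $V=U_{n-1}/(nU_n)$.

\begin{lemma}\label{cheb}
The function $V$ has $n$ simple poles, which lie in $(-1,1)$ and are at least $n^{-2}$ apart. Their residues are positive, with sum $1/(2n)$. Moreover $-V'\ge\frac12$ on $[-1,1]$, and $|V(u)|\le1/(n|u|)$ for $|u|\ge1$.
\end{lemma}

\begin{proof}
The poles are the points $\cos\frac{j\pi}{n+1}$. By the Christoffel--Darboux formula, $-nV'=2\sum_{k<n}U_k^2/U_n^2$, so the residues are positive. Summing the inequality
$$\sin^2(n+1)\phi\le2\sin^2k\phi+2\sin^2(n+1-k)\phi$$
over $1\le k\le n$ gives $nU_n^2\le4\sum_{k<n}U_k^2$ on $[-1,1]$. The last assertion follows from $U_n=uU_{n-1}+T_n$, where $T_n$ is the Chebyshev polynomial of the first kind.
\end{proof}

Fix $K\ge2$ and take $n=4K$. Let $w>0$, and let $A$ be a finite set whose points are at least $40|A|w$ apart. The \emph{screen of width $w$ for $A$} consists of the layers
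$$h_k(u)=u-\sum_{b\in A}\omega_kV\Big(\frac{u-b}{\omega_k}\Big),\qquad\omega_k=\Big(2-\frac kK\Big)w\qquad(0\le k<K).$$
Each $h_k$ has mass at most $|A|w^2$. It has $n|A|$ atoms, which lie within $\omega_k$ of $A$ and are at least $w/n^2$ apart.

\begin{lemma}\label{screen}
Before each $h_k$ insert a chain, possibly trivial, which moves by at most $w/(3K)$ every point at distance at least $w/(3K)$ from the atoms of $h_k$. The resulting chain $H$ satisfies
$$\dist(H(u),A)\le w\ \Longrightarrow\ H'(u)\ge(3/2)^K.$$
If nothing is inserted and $\dist(u,A)\ge2w$, then $|H(u)-u|\le w$.
\end{lemma}

\begin{proof}
A point at distance at least $\omega_k$ from $A$ is moved by $h_k$ by at most $w/(2K)+w/(20K)$, the first term coming from the nearest point of $A$. So it reaches $h_{k+1}$ at distance more than $\omega_{k+1}$ from $A$. By induction it leaves the screen at distance more than $w$. Hence, if $\dist(H(u),A)\le w$, the orbit reaches every $h_k$ within $\omega_k$ of $A$, where $h_k'\ge3/2$. The same estimate gives the last assertion.
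\end{proof}

\subsection{Proof of (3) and of the lower bound in (2)}
For $d<6$ take $z^d$. Otherwise put $K=\lfloor(d/6)^{1/3}\rfloor$. The construction above works for $K=1$ as well. Let $v=v(u)$ be the image of $u$ under the screen of width $w$ for $\{0\}$, and let
$$G(u)=v-\frac{1/2}{v+1/2}+1=v+\frac{2v}{2v+1}.$$
By \eqref{cs} we can take $w$ so small that $G'(u)<(3/2)^K$ implies $|v-u|\le1/10$.

Suppose that $G(u)=u$ and $G'(u)<(3/2)^K$. Then $|v|>w$ by Lemma \ref{screen}. From $u-v=2v/(2v+1)$ we get $|v|\le1/18$. So $u-v$ has the sign of $v$ and $|u-v|\ge\frac95|v|$. Thus $|u|>2w$ and $|u-v|>w$, contrary to Lemma \ref{screen}. Hence $\mathsf a(G)\ge K\log\frac32$.

Suppose that $u\le0\le G(u)$ and $G'(u)<3/2$. Then $-3/2\le v\le1/10$, so the last layer has derivative at least $3/2$, a contradiction. Hence $\mathsf c(G)\ge\log\frac32$.

Now $\nu=4K^2+1$. Proposition \ref{real}(1) applies with $N=K$ and $L=d^{1/3}/10<K\log\frac32$. Finally, $v\mapsto v+2v/(2v+1)$ has the $2$-cycle $\{-1\pm\sqrt2/2\}$, with multiplier $17$. For small $w$ and $\delta$ it persists as a cycle of $f$ of length less than $3$. \qed

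\subsection{Proof of the lower bound in (1)}
Let $J\ge1$ and put
$$K=2^J,\qquad n=4K,\qquad M=nK,\qquad w_j=(2M)^{-j-1}M^{-3\cdot2^j}.$$
Then $M^jw_j^2=2^{-j}w_{j+1}$. Start with the layer $u-w_0^2/u$, which has level $0$. For $j=0,\dots,J-1$ in turn, insert immediately before each layer of level $j$ the screen of width $w_{j+1}$ for its set of atoms. Give the new layers level $j+1$. This is possible because a layer of level $j$ has $n^j$ atoms, at least $w_j/n^2\ge40n^jw_{j+1}$ apart. Call the result $H$. It has $K^j$ layers of level $j$, each of mass at most $n^jw_j^2$.

The chain inserted before a layer of level $j$ has mass at most $w_{j+2}$, and its atoms lie within $4w_{j+1}\le w_j/(12K)$ of those of the layer. So it moves a point at distance at least $w_j/(3K)$ from the latter by at most $6Kw_{j+2}/w_j\le w_j/(12K)$. Thus Lemma \ref{screen} applies to each of our screens.

Suppose that $H'(u)<(3/2)^K$. Then the orbit reaches each layer of level $j<J$ at distance more than $w_{j+1}$ from its atoms. So the layers of level $j$ move it by a total of at most $M^jw_j^2/w_{j+1}=2^{-j}$. As in \eqref{cs}, those of level $J$ move it by at most $(w_{J+1}(3/2)^K)^{1/2}\le1$. Hence the orbit stays within $3$ of $u$.

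Put $G=H+4$. It follows that $\mathsf b(G)\ge K\log\frac32$. If moreover $u\le0\le G(u)$, the orbit reaches the layer of level $0$ within $10$ of its atom. So $\mathsf c(G)\ge w_0^2/200$. Proposition \ref{real}(2), with $N=\lceil100K/w_0^2\rceil$ and $\nu\le2M^J$, gives
$$S(d)\ge2^J\log\tfrac32\qquad\text{if }d\ge M^{J+12}=2^{(2J+2)(J+12)}.$$
Take the largest admissible $J$. The finitely many $d$ for which there is none are absorbed in the constant $c$. \qed

\section{The upper bounds}

\subsection{Simple cycles}

\begin{prop}\label{torus}
Let $f'(0)=e^{2\pi i\tau}\ne0$, and let $p$ and $q\ge1$ be integers. Then $f$ has a simple cycle of length at most $|q\tau-p|\sqrt{2\pi d/\im\tau}$.
\end{prop}

\begin{proof}
We may assume that $p$ and $q$ are coprime. Let $\kappa:\D\to\C$ be the Koenigs map, so that $\kappa\circ f=f'(0)\kappa$. Let $T=\C^*/f'(0)^\Z=\C/(\Z+\tau\Z)$. Remove from $T$ a set $E$ of $d-1$ points which contains the classes of the nonzero values of $\kappa$ at the critical points of $f$ in $\D$. Every germ of $\kappa^{-1}$ continues along every path in $\C^*$ lying over $T\setminus E$.

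The hyperbolic area of $T\setminus E$ is less than $2\pi d$, and its flat area is $\im\tau$. Average over the parallel flat geodesics in the class $q\tau-p$. By the Cauchy--Schwarz inequality, one of them avoids $E$ and has hyperbolic length $\ell\le|q\tau-p|\sqrt{2\pi d/\im\tau}$.

Its preimage in $\C^*$ consists of $q$ disjoint spirals. They lift to $q$ disjoint arcs issuing from $0$ in $\D$, which $f$ permutes transitively, preserving their cyclic order. Each arc is a union of segments $[z_k,z_{k+1}]$ with $f^q(z_{k+1})=z_k$. By the Schwarz lemma these segments have hyperbolic length at most $\ell$. As $|z_k|\to1$, their Euclidean diameters tend to $0$. So the arc accumulates on a connected set of fixed points of $f^q$, that is, it lands at a fixed point $\zeta$. We have
$$\log|(f^q)'(\zeta)|=\lim_k\log\frac{1-|z_k|}{1-|z_{k+1}|}\le\ell.$$
The arcs being disjoint, their landing points form a simple cycle.
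\end{proof}

\begin{proof}[Proof of the upper bound in {\rm (2)}]
A shortest nonzero vector of $\Z+\tau\Z$ has squared length at most $\frac2{\sqrt3}\im\tau$. If it is not $\pm1$, Proposition \ref{torus} gives a simple cycle of length at most $(4\pi d/\sqrt3)^{1/2}<3\sqrt d$. If it is $\pm1$, or if $f'(0)=0$, then $|f'(0)|\le e^{-\pi\sqrt3}$ and \eqref{fix} gives a short enough fixed point.
\end{proof}

\subsection{Tubes}
From now on $d$ is large. Put
\begin{gather*}
K=\lceil e^{\sqrt{\log d}}\rceil,\qquad \nu=\lceil\sqrt{\log d}\,\rceil,\qquad B_*=30^{\nu+3}K\log d,\\
Q=d^{100}e^{B_*},\qquad P=Q^{10^5K},\qquad\rho_*=P^{-6^{\nu+1}}.
\end{gather*}
Then $\log(1/\rho_*)\le\exp(C\sqrt{\log d})$. So it is enough to find a cycle of length $O(\log(1/\rho_*))$. Let $m=\sum m_i$. Since $|f'(0)|\le e^{-2\pi^2m}$, we may assume by \eqref{fix} that $f'(0)\ne0$ and $m<\rho_*^{100}$.

\emph{We now take $X=P\sqrt m$ as the unit of length, and $X^2$ as the unit of mass.} The circle has length $\ell=1/X\ge\rho_*^{-49}$, and the total mass is $P^{-2}$. The inequalities \eqref{el1} and \eqref{el2} keep their form, except that $\pi^2m_i^2$ acquires a factor $X^2$. In particular $u^2\ge m_i/(2p_i)$ whenever $p_i\le\rho_*^{-10}$. The zero $a_i$ lies within $X$ of $x_i$ in the upper half of the cylinder. For $\rho_*^2\le\im z\le1$ we have
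\begin{equation}\label{cx}
|\varphi_i(z)|\le\frac{Cm_i}{|z-x_i|},\qquad-\im\varphi_i(z)\ge\frac{c\,m_i\im z}{|z-x_i|^2}.
\end{equation}
Let $G$ be obtained from $F$ by deleting some atoms. By \eqref{clark}, for such $z$ every real $y$ has a preimage $x$ under $G$ with
\begin{equation}\label{pre}
G'(x)\,|x-z|^2\le Cd\,\frac{\im z}{\im G(z)}\,|G(z)-y|^2.
\end{equation}

Let $(I_t)_{t_0\le t\le T}$ be disjoint closed arcs. The index $t$ is called time, and it will run along backward orbits. For $t>t_0$, the atoms in $I_t$ are the \emph{inner atoms of time $t$}. Let $O_t$ be $F$ with these atoms deleted, and let $\Lambda_t=\max_{I_t}O_t'\ge1$. The \emph{depth} of a point of $I_t$ is its distance to $\partial I_t$.

\begin{definition}
Let $\rho_*\le\rho\le1/P$ and $B\le B_*$. The arcs form a \emph{$(\rho,B)$-tube} if they have length at most $\rho^{0.9}$ and the following hold.

(T1) Inner atoms have radius less than $\rho$ and depth at least $\rho^{0.95}$.

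(T2) $O_t(I_t)\supset I_{t-1}$, and $\sum_t\log\Lambda_t\le B$.

(T3) $I_{t_0}$ contains an atom $\xi$, of radius in $[\rho,\rho^{2/3})$ and depth at least $2\rho^{0.95}$, such that $\sum_{r_i\ge\rho^{2/3}}p_i(\xi)\le Q^5$.

(T4) If $t=t_0$ or $t$ is the time of an inner atom, there are $4d$ arcs $I_{t'}$ with $t'>t$, at mutual distance at least $1$, all of whose points are within $Q$ of all points of $I_t+\theta$.
\end{definition}

\begin{prop}\label{exist}
Either $f$ has a cycle of length at most $1$, or there is a $(P^{-6/5},K\log d)$-tube.
\end{prop}

\begin{prop}\label{dich}
Consider a $(\rho,B)$-tube with $n$ inner atoms, where $\rho^6\ge\rho_*$ and $B'=29B+500K\log d\le B_*$. Either $f$ has a cycle of length at most $4\log(1/\rho)$, or there is a $(\rho',B')$-tube with $\rho^6\le\rho'\le\rho$ and at most $n/K$ inner atoms.
\end{prop}

The proofs are rather technical. They are given in Appendix A and in Section 6 respectively.

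\begin{proof}[Proof of the upper bound in {\rm (1)}]
Start from Proposition \ref{exist} and apply Proposition \ref{dich} repeatedly. Since $K^\nu\ge d$, after at most $\nu$ steps we have a short cycle or a tube without inner atoms. Such a tube falls under Case I below, which gives a cycle. The parameters stay in the permitted ranges, and the cycle has length at most $4\log(1/\rho_*)$.
\end{proof}

\section{A tube gives a short cycle or a smaller tube}

This section proves Proposition \ref{dich}. Put $\rho_a=\rho^{(1.2)^a}$. Let $N_a$ be the number of times carrying an inner atom of radius at least $\rho_a$, so that $N_0=0$. There are two cases.

\emph{Case I.} $N_8\le8K$. Here we close up a cycle by a kick from $\xi$. There are more ways of doing so than there are atoms to obstruct them.

\emph{Case II.} $N_8>8K$. Here we construct $K$ disjoint thinner tubes. One of them contains at most $n/K$ inner atoms.

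The \emph{free orbit} of a point of $I_s$ is its sequence of images under $O_{s+1}^{-1},O_{s+2}^{-1},\dots$ inside the tube. Free orbits preserve order, and they multiply distances by factors in $[e^{-B},1]$. Every sequence $(y_t)$ constructed below starts at depth at least $\rho^{0.95}$ and satisfies $\sum|y_t-O_t^{-1}(y_{t-1})|\le Q^2\rho$. It therefore stays at depth at least $\rho^{0.96}$.

\subsection{Three lemmas}

\begin{lemma}\label{cheap}
Let $G$ be $F$ with some inner atoms of time $t$ deleted, and let $y\in I_{t-1}$. Then $y$ has a preimage $x$ under $G$ with
$$G'(x)\le d^4\Lambda_t^2,\qquad|x-O_t^{-1}(y)|\le d^2\Lambda_t\rho.$$
\end{lemma}

\begin{proof}
Let $z=O_t^{-1}(y)+i\rho$. Julia's lemma gives $|O_t(z)-y|\le C\Lambda_t\rho$, so $|G(z)-y|\le C(\Lambda_t+d)\rho$ by \eqref{cx}. Also $\im G(z)\ge\rho$. Apply \eqref{pre} and use $|x-z|\ge\rho$.
\end{proof}

We call such an $x$ a \emph{cheap preimage}. The next lemma bounds the derivative along an orbit that is pushed from one side only.

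\begin{lemma}\label{tele}
Let $\Lambda_t\ge1$, $u_t>0$, $\eps_t\ge0$ and $0\le\Delta_t\le\Lambda_tu_t-u_{t-1}+\eps_tu_t$ for $s<t\le s'$. Then
$$\sum_t\log\Big(\Lambda_t+\frac{2\Delta_t}{u_t}+\eps_t\Big)\le3\sum_t(\log\Lambda_t+\eps_t)+2\log\frac{u_{s'}}{u_s}.$$
\end{lemma}

\begin{proof}
Since $1-1/x\le\log x$, we have $\Delta_t/u_t\le\Lambda_t\log(\Lambda_tu_t/u_{t-1})+\eps_t$. Now use $\log(1+x)\le x$ and sum.
\end{proof}

The last lemma thickens an approximate orbit. In it $\rho$ is any number in $[\rho_*,1/P]$.

\begin{lemma}\label{thick}
Let $y_{t_0},\dots,y_T$ be at least $\rho^{0.85}$ apart. For $t>t_0$, suppose that $y_t$ is at distance at least $\rho^{0.85}$ from all atoms of radius at least $\rho$, and that
$$y_{t-1}=F(y_t)+\sum_{r_i<\rho}e_{i,t}.$$
Here $|e_{i,t}|\le|\varphi_i(y_t)|$, with $e_{i,t}=0$ if $|y_t-x_i|\ge1$, and $|e_{i,t}-\varphi_i(y_t)|\le m_i$ if $|y_t-x_i|<\rho^{0.85}$. Then there are arcs centred at the $y_t$, of length between $4\rho^{0.95}$ and $\rho^{0.9}$, which satisfy {\rm (T1)} and {\rm (T2)} with
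$$B=1+4\sum_{t>t_0}\log\Big(1+\sum_{r_i\ge\rho}p_i(y_t)\Big).$$
\end{lemma}

\begin{proof}
Put $g=\rho^{0.95}$. Each atom is within $\rho^{0.9}$ of at most one $y_t$. So there is $b\in[2g,4dg]$ such that no distance $|y_t-x_i|$ with $t>t_0$ lies in $[b-g,b+2g]$. Delete from $F$ the atoms within $b$ of $y_t$, and call the result $O_t$.

By \eqref{el1} and the separation of the $y_t$, the errors $|O_t(y_t)-y_{t-1}|$ have sum at most $Cd\rho^2/g<g$. Let $I_t$ have radius $b$ plus the sum of the errors up to time $t$. Then (T1) holds, and $O_t(I_t)\supset I_{t-1}$ because $O_t'\ge1$. The atoms of radius less than $\rho$ contribute at most $Cd\rho^2/g^2<1$ to $\sum\log\Lambda_t$. For the other atoms use \eqref{el2}.
\end{proof}

\subsection{Proof in Case I}
Take the $4d$ arcs given by (T4) for $t=t_0$. The discs of radius $1/3$ about their centres are disjoint, and $f$ has at most $2d-2$ critical values. So we can select $2d$ arcs $Y_j$, with centres $y_j$, whose discs contain no critical value.

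Let $z=\xi+i\rho^2$ and $W=\sum_{r_i<\rho^{2/3}}m_i/|z-x_i|^2$, so that $W\ge\rho^{-2}$. By \eqref{cx}, (T3) and the Cauchy--Schwarz inequality,
$$\im F(z)\ge c\rho^2W,\qquad|F(z)-y_j|\le Q(\rho^{4/3}W)^{1/2}.$$
So \eqref{pre} gives a preimage $\xi_j$ of $y_j$ such that $w_j=1/F'(\xi_j)$ satisfies $|\xi_j-z|^2\le\rho^{1.3}w_j$. The inverse branch sending $y_j$ to $\xi_j$ is univalent on the disc about $y_j$, and it omits the zero of $f$ belonging to $\xi$. Koebe's theorem gives $w_j\le C|\xi_j-z|$. Therefore
$$|\xi_j-\xi|\le C\rho^{1.3},\qquad\rho^3\le w_j\le\rho.$$
The images of the discs are disjoint, so also $|\xi_j-\xi_k|\ge c(w_j+w_k)$ for $j\ne k$.

We continue each $\xi_j$ to a backward orbit of $F$ in the tube. Put $s_j=w_j\rho^{0.1}$. Call a time \emph{special} if it carries an inner atom of radius at least $\rho_8$, and note that $\rho_8\le\rho^4$. At a special time take a cheap preimage. At any other time $t$ take, provisionally, the preimage under $O_t$. If the chosen point is within $s_j$ of an inner atom, discard the orbit. Otherwise, at a non-special time, the provisional point lies within $2d\rho^8/s_j$ of a true preimage under $F$, and we take that one. There $F'\le\Lambda_t+12n_t\rho^8/s_j^2$, where $n_t$ is the number of inner atoms of time $t$.

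Along each orbit the product of the derivatives after time $t_0$ is at most $d^{32K}e^{2B+1}\le\rho^{-0.01}$. By \eqref{two}, the points chosen for $j$ and $k$ at the same time are at least $c\rho^{0.01}(w_j+w_k)>s_j+s_k$ apart. Hence each inner atom discards at most one orbit, and some orbit $j$ survives until time $T$.

This orbit stays at distance at least $s_j/2$ from all atoms after time $t_0$. Let $Y_j=I_{t'}$, and pull $Y_j$ back along the orbit. After the first step its length is at most $Cw_j\rho^{0.9}<\min(s_j/4,\rho^{0.96})$, and it keeps decreasing. At time $t'$ its image therefore lies in $Y_j$. So this inverse branch has a fixed point. By Koebe's theorem and \eqref{el2}, its multiplier is at most $C\rho^{-3}\rho^{-0.04}\le\rho^{-4}$. \qed

\subsection{Proof in Case II}
Let $a\le8$ be minimal with $N_a>aK$, and put $\rho'=\rho_{a+1}$. Then $\rho'\ge\rho^6$. Call an inner atom \emph{retained} if its radius is at least $\rho'$. Let $F_t$ be $F$ with the non-retained inner atoms of time $t$ deleted.

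A \emph{thread} is a sequence $y_s,\dots,y_t$ in the tube such that $y_s$ is a retained atom of time $s$ and $F_v(y_v)=y_{v-1}$ for $s<v\le t$. Its \emph{cost} is $\sum_{s<v\le t}\log F_v'(y_v)$. It is \emph{good} if $\sum_{r_i\ge\rho_{a-1}}p_i(y_s)\le Q^5$. Put $\delta_k=\rho_aQ^{-40k}$.

\medskip
\noindent{\bf Claim.} {\em Let $k\le8K$, and suppose that at least $k$ times in $(t_0,t]$ carry an inner atom of radius at least $\rho_a$. Then there are $k$ threads ending at time $t$ with the following properties.

{\rm (i)} At all common times they are at least $\delta_k$ apart. After its first point, each stays at distance at least $\delta_k$ from the retained atoms.

{\rm (ii)} Each has cost at most $7\sum_{t_0<v\le t}\log\Lambda_v+15k\log d$.

{\rm (iii)} The number of threads that are not good is at most the number of times in $(t_0,t]$ carrying an inner atom of radius at least $\rho_{a-1}$.}
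\medskip

We argue by induction, the case $k=0$ being empty. Put $\lambda=\delta_{k-1}Q^{-30}\ge\rho'$. Let $s\le t$ be the last time carrying an inner atom $\eta$ of radius at least $\lambda$. Put
$$\beta=\sum_{s\le v\le t}\log\Lambda_v,\qquad\sigma=\lambda d^{-4}e^{-\beta},\qquad g=Q^{10}\lambda.$$

\emph{Step 1: time $s$.} Take the $k-1$ threads ending at time $s-1$, and extend them by cheap preimages under $F_s$. By \eqref{two}, the new points are at least $Q^{27}\lambda$ apart. By \eqref{el1}, they are at distance at least $\lambda/(2d^2\Lambda_s)$ from all inner atoms of radius at least $\lambda$. If one of them is within $\sigma$ of a retained atom, replace its thread by a new one starting at that atom. This thread is good by \eqref{el2}. Finally start a $k$-th thread at $\eta$.

We now have $k$ \emph{marked points} at time $s$. Give $\eta$ and the marked point nearest to it opposite directions, each pointing away from the other. Direct the remaining points to the right. Up to time $t$, the free orbits of the two special points stay at least $d^2\sigma/4$ apart. Those of any other pair stay at least $Q^{25}\lambda$ apart.

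\emph{Step 2: moving to an exposed point.} We describe what is done with a marked point $x$ directed to the right; the other direction is symmetric. Suppose that the free orbit of $[x-\sigma,x+g]$ meets a retained atom at a later time, up to $t$. Then replace $x$ by this atom and start the thread there. The new thread is good, since all inner atoms of times in $(s,t]$ have radius less than $\lambda$. Repeat this as long as possible, which is at most $d$ times. Altogether the free orbit of $x$ has moved at most $d\sigma$ to the left and at most $dg$ to the right.

\emph{Step 3: continuing the thread.} Let $s'$ be the time of the final point $x$. Let $z_v$, $z_v^-$ and $z_v^+$ be the free orbits of $x$, $x-\sigma$ and $x+g$. For $s'<v\le t$ there is no retained atom in $[z_v^-,z_v^+]$, and
$$z_v-z_v^-\ge\sigma e^{-B},\qquad z_v^+-z_v\ge ge^{-B}.$$
Let $R_v$ be the sum of the radii, and $e_v$ be $2e^B/g$ times the sum of the masses, of the retained atoms of time $v$. Then $\sum R_v\le d\lambda$ and $\sum e_v\le\lambda Q^{-8}$.

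Put $y_{s'}=x$. Given $y_{v-1}$, let $y=O_v^{-1}(y_{v-1})$. By \eqref{el1} and the signs of the kicks,
$$F_v(y-e_v)\le y_{v-1}\le F_v(y+R_v).$$
So there is a preimage $y_v$ between these two points. Inductively, $y_v-z_v$ lies between $-\lambda Q^{-8}$ and $d\lambda$, which justifies the use of \eqref{el1}. Together with Steps 1 and 2, this proves (i).

Let $u_v=y_v-z_v^-$, and let $\Delta_v$ be the sum of the kicks at $y_v$ of the retained atoms on its left. Then $\Delta_v\le\Lambda_vu_v-u_{v-1}+e_v$. By \eqref{el1} and \eqref{el2},
$$F_v'(y_v)\le\Lambda_v+2\Delta_v/u_v+\eps_v,$$
where we may take $\eps_v\ge e_v/u_v$ with $\sum\eps_v\le1$. Since $u_{s'}=\sigma$ and $u_t\le\sigma+d\lambda$, Lemma \ref{tele} bounds the cost of this step by $5\beta+11\log d$. Step 1 costs at most $2\beta+4\log d$. This proves (ii).

The only new thread that can fail to be good is the one starting at $\eta$. It fails only if time $s$ carries an inner atom of radius at least $\rho_{a-1}$. This proves (iii), and the claim.

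\medskip
Apply the claim with $k=aK$ and $t=T$. As $N_{a-1}\le(a-1)K$, at least $K$ of the threads are good. We have
$$\delta_k\ge\rho_a^{1.01}\ge(\rho')^{0.85},\qquad\rho^{0.96}\ge(\rho')^{0.85},\qquad\rho_{a-1}\le(\rho')^{2/3}.$$
So Lemma \ref{thick} applies to each good thread, with $\rho'$ in place of $\rho$. The arcs it gives lie in the original ones and satisfy (T1) and (T2) with $B'$. They inherit (T4). They satisfy (T3) because the thread is good, which in particular forces its first atom to have radius less than $\rho_{a-1}$. By (i), these $K$ tubes are disjoint. One of them has at most $n/K$ inner atoms. \qed

\appendix
\section{Existence of a tube}

We prove Proposition \ref{exist}. Put $\rho=P^{-6/5}$, $R=10d$ and $\sigma=1/(10d^2P)$. Note that $\sigma\ge\rho^{0.85}$.

\subsection{A smoothed map}
Let $\psi_i$ be equal to $\varphi_i$ outside $(x_i-1,x_i+1)$ and linear on the closure of this interval. Put
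$$\chi_i=\varphi_i-\psi_i,\qquad\Phi(x)=x+\theta-\sum_i\psi_i(x).$$
The function $\sum\psi_i$ has variation at most $4P^{-2}$, and $|\psi_i'|\le3m_i/\max(1,u)^2$. So $\Phi$ is a circle homeomorphism. Let $\omega$ be its rotation number, measured as a length, and let $\|\cdot\|$ be the distance to $\ell\Z$.

Let $q\ge1$ be minimal with $D=\|q\omega\|\le R$. After a reflection we may assume $q\omega\equiv-D$. Let $D'=\min_{0<l<q}\|l\omega\|$, with $D'=\ell$ if $q=1$. Then $D'>R$ and $\ell/(2q)\le D'\le\ell/q$.

We use the Denjoy--Koksma inequality \cite[VI.3]{H}. At the denominator $q$ of a convergent, the Birkhoff sums of a function differ from $q$ times its mean by at most twice its variation. (The factor two covers rational rotation numbers, by comparison with a neighbouring periodic orbit.) Hence
$$\Phi^{-q}x=x+D+O(P^{-2})\qquad\text{for all }x.$$
Any $q$ consecutive points of an orbit are ordered as for the rotation. Applying the inequality also at the previous denominator, we see that they are at least $D'-O(P^{-2})$ apart.

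\begin{lemma}\label{ret}
Either $f$ has a cycle of length at most $1$, or there is $h\ge1$ such that the following hold for every $x$.

{\rm (a)} For $0<t<d^3h$, either $\Phi^{-t}x$ is at distance at least $R/2$ from $x$, or it lies to the right of $x$ at distance at least $5d\sigma$.

{\rm (b)} The maxima of $\sum_i 3m_i/\max(1,u)^2$ on the $2$-neighbourhoods of the points $\Phi^{-t}x$, $0\le t<d^3h$, have sum at most $1/100$.

{\rm (c)} There are $4d$ points $\Phi^{-t}x$ with $1\le t\le h$ which are at least $R/2$ apart and lie within $d^{30}$ of $x+\theta$.
\end{lemma}

\begin{proof}
Any $q$ consecutive points are $R/2$ apart, so they contribute $O(P^{-2})$ to the sum in (b).

Suppose that $D'\le d^{20}R$, and take $h=\lfloor q/d^3\rfloor$. Then (a) and (b) hold. Among the points $\Phi^{1-t}x$, $0\le t\le h+1$, some $4d+2$ lie in an arc of length $(4d+2)\ell/h\le d^{26}$. Apply the iterate of $\Phi$ which takes the earliest of them to $\Phi x$. By (b), it changes distances by a factor at most $2$. This gives (c).

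Suppose that $D'>d^{20}R$. Since $F$ preserves Lebesgue measure, $F^q=\Phi^q$ outside a proportion $2dq/\ell<1/10$ of the circle. The inner function $f^q(z)/z$ sends Lebesgue measure to the harmonic measure of the point $e^{2\pi iq\tau}$. So the latter gives mass at least $9/10$ to an arc about $1$ of radius $CX(D+P^{-2})$. It follows that $|q\tau-p|\le CX(D+P^{-2})$ for some integer $p$. Also $\im\tau\ge\pi X^2P^{-2}$. If $D\le1/(dP)$, Proposition \ref{torus} gives a cycle of length at most $1$.

Otherwise take $h=10d\lceil R/D\rceil q$. Then $h/q\le200d^3P$, which gives (b). For $jq<d^3h$ we have $jD/2\le\Phi^{-jq}x-x\le2jD<D'/4$, which gives (a). For (c) take $t=l\lceil R/D\rceil q-1$ with $2\le l\le4d+1$.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}
Call an atom \emph{large} if its radius is at least $\rho$. The heaviest atom is large. Draw an arrow from a large atom $\xi$ to a large atom $\xi'$ if $\xi'\in\Phi^{-t}\xi+[-\sigma,2]$ for some $1\le t\le dh$. By (b), a closed path of at most $d$ arrows would give $\xi-\Phi^{-t}\xi\in[-2d\sigma,4d]$ with $0<t\le d^2h$. This contradicts (a). So some large atom $\xi$ has no outgoing arrow. Put $z_t=\Phi^{-t}\xi$.

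Let $F_*=\Phi-\sum_{\rm large}\chi_i$. For $1\le t\le dh$, only the large atoms in $[z_t-1,z_t-\sigma)$ contribute to this sum on $[z_t,z_t+1]$. Their contribution is nonnegative and at most $E_t=\sum m_i/(z_t-x_i)$, the sum being over these atoms. The $z_t$ are $\sigma$ apart by (a), so
$$\sum_tE_t\le CP^{-2}\sigma^{-1}\log P\le d^6\sigma.$$
Put $y_0=\xi$. By the intermediate value theorem there is $y_t\in\Phi^{-1}y_{t-1}+[0,2E_t]$ with $F_*(y_t)=y_{t-1}$. By (b), $0\le y_t-z_t\le4d^6\sigma$. All corrections go to the right, so (a) shows that the $y_t$ are $\sigma$ apart. For $t\ge1$ they are at distance at least $\sigma$ from the large atoms.

Apply Lemma \ref{tele} with $u_t=y_t-\Phi^{-t}(\xi-\sigma/2)$, with $\Delta_t=\sum_{\rm large}\chi_i(y_t)$, and with $\Lambda_t$ the maximum of $\max(1,\Phi')$ within $2$ of $z_t$. By \eqref{el2} and (b), we have $\sum_{\rm large}p_i(y_t)\le2\Delta_t/u_t+\eps_t$ with $\sum\eps_t\le1$. Therefore
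$$\sum_{t\ge1}\log\Big(1+\sum_{\rm large}p_i(y_t)\Big)\le C\log d.$$
Lemma \ref{thick}, with $e_{i,t}=\chi_i(y_t)$, now gives arcs $I_0,\dots,I_{dh}$ satisfying (T1) and (T2) with $B=K\log d$. Condition (T3) holds because all radii are at most $1/P<\rho^{2/3}$.

There are fewer than $d$ inner atoms. So one of the $d$ consecutive blocks of $h$ times carries none. Let $T$ be the last time of this block, and keep only $I_0,\dots,I_T$. Time $0$ and the times of the remaining inner atoms are at most $T-h$, so (T4) follows from (c). \qed

\end{document}
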